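\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Size and Shape of a Vortex Core in a Freely Expanding Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the core of a vortex with $\ell$ quanta of circulation after a condensate is released from an axially symmetric harmonic trap of radial frequency $\omega$. The analysis is based on the full three-dimensional Gross-Pitaevskii equation, and holds when $\delta=\ell\hbar\omega/2\mu$ is small, $\mu$ being the chemical potential. We prove that, to within powers of $\ln(1/\delta)$, the ratio of the core radius to the cloud radius is $\delta(\omega t)^{1/2}$ for most times between $\omega t=1$ and $\omega t=\delta^{-1/2}$, and that it never exceeds $\delta^{3/4}$. For any fixed trap anisotropy the greatest magnification of the core therefore scales as $N^{1/10}\ell^{-1/4}$, where $N$ is the number of atoms. By matched asymptotic expansions we then show that the final profile obeys a two-dimensional equation with no parameter other than $\ell$, and we find its tail in closed form. The density deficit around a trapped vortex is replaced by an excess, $0.599\,\ell^2x^{-8/3}\ln(x/x_\ell)$ in scaled units, and this halo contains all the atoms missing from the core.
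\end{abstract}

\maketitle

\section{Introduction}

Since the first experiments on stirred condensates \cite{madison}, vortices in atomic clouds have usually been detected by switching off the trap and imaging the expanded cloud. The core of a trapped vortex is typically below the optical resolution, so it is important to know how large a hole the expansion can produce, and what the image around it looks like.

In two dimensions an exact scaling law keeps the ratio of the core radius to the cloud radius constant \cite{kagan,pr}. Lundh, Pethick and Smith \cite{lps} found from a variational calculation that in three dimensions this ratio increases. They argued that the core follows the healing length until a decoupling time, which for a spherical trap they estimated to be $\omega t_d\sim(Na/a_{\rm osc})^{1/5}$, and that the expansion is homologous thereafter. Here $a$ is the scattering length and $a_{\rm osc}=(\hbar/m\omega)^{1/2}$. Dalfovo and Modugno \cite{dm} confirmed the effect numerically for $Na/a_{\rm osc}\le20$. For disc-shaped traps they found that the ratio comes close to its ideal-gas value, almost independently of $N$.

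Later work has dealt mainly with the two limiting regimes. Teles {\it et al.}\ \cite{teles} treated multiply quantized vortices with the core tied to the instantaneous healing length, and Dalfovo {\it et al.}\ \cite{trento} used a similar adiabatic model, together with simulations, to interpret images of elongated clouds. Seo {\it et al.}\ \cite{seo} observed rings around the core in very flat clouds, and explained them by assuming that the interaction vanishes at the moment of release. To our knowledge there is no controlled treatment of the passage from one regime to the other, although it is this passage that fixes the image of a large cloud.

In this paper we first prove upper and lower bounds on the core radius which differ only by a logarithm. For $\ell=1$ and a spherical trap they establish the powers of $N$ suggested by the estimates of Ref.~\cite{lps}. They also hold for every anisotropy, and uniformly in $\ell$. We then go beyond exponents and calculate the form of the final image, this time by asymptotic methods rather than by strict inequalities.

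We work at zero temperature with the Gross-Pitaevskii equation
\begin{equation}
i\hbar\frac{\partial\psi}{\partial t}=\left[-\frac{\hbar^2}{2m}\nabla^2+V+U_0|\psi|^2\right]\psi ,
\label{gp}
\end{equation}
where $U_0=4\pi\hbar^2a/m>0$. The potential is $V=\frac12m\omega^2(\rho^2+\lambda^2z^2)$ for $t<0$, and zero for $t>0$. The initial state is the one of lowest energy among $N$-atom states of the form $f(\rho,z)e^{i\ell\phi}$, with $\ell\geq1$. The solution exists for all times and is unique \cite{caz}, so it keeps this dependence on $\phi$. Perturbations that break the axial symmetry, such as those which split a multiply quantized vortex, are not considered.

The paper is arranged as follows. In Sec.~II we pass to coordinates that expand with the cloud and estimate the energy in that frame. The bounds on the core radius are proved in Sec.~III. Section IV treats the profile at long times, and Sec.~V contains our conclusions.

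\section{Free expansion}

\subsection{Comoving coordinates}

Let $\mu$ be the Thomas-Fermi chemical potential and $R=(2\mu/m\omega^2)^{1/2}$ the corresponding radius. We measure $t$ in units of $1/\omega$, $\rho$ in units of $R$, $z$ in units of $R/\lambda$, and $|\psi|^2$ in units of $\mu/U_0$. The role of Planck's constant is then played by
\begin{equation}
\epsilon=\frac{\hbar\omega}{2\mu}=\left(\frac{15\lambda Na}{a_{\rm osc}}\right)^{-2/5}.
\end{equation}
With $w=1-\rho^2-z^2$, the Thomas-Fermi density is $n_0=\max(w,0)$, and the normalization is $\int|\psi|^2=\int n_0=8\pi/15$. Integrals without a measure are over three-dimensional space. It is convenient to define
\begin{equation}
\delta=\ell\epsilon,\qquad \Lambda=\ln(1/\delta),\qquad \Delta=\delta\Lambda^{1/2}.
\end{equation}
In Secs.~II and III, $c$ and $C$ denote positive constants that depend only on $\lambda$ and may change from line to line. We assume that $\delta$ is less than a sufficiently small constant of this kind.

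Following Castin and Dum \cite{cd} and Kagan {\it et al.}\ \cite{kagan}, we introduce scale factors which start from unity with zero velocity and obey
\begin{equation}
\ddot b_\perp=\frac{1}{b_\perp^3b_z},\qquad \ddot b_z=\frac{\lambda^2}{b_\perp^2b_z^2}.
\label{scale}
\end{equation}
We write
\begin{equation}
\psi=\frac{\Psi(\rho/b_\perp,\phi,z/b_z,\tau)}{b_\perp b_z^{1/2}}
\exp\left[\frac{i}{2\epsilon}\left(\frac{\dot b_\perp}{b_\perp}\rho^2+\frac{\dot b_z}{\lambda^2b_z}z^2-\int_0^t\frac{dt'}{b_\perp^2b_z}\right)\right],
\end{equation}
where $\tau=\int_0^tdt'/b_\perp^2$. From now on $\rho$ and $z$ denote the comoving coordinates, and $n=|\Psi|^2$. Equation (\ref{gp}) becomes, without approximation,
\begin{equation}
i\epsilon\frac{\partial\Psi}{\partial\tau}=-\frac{\epsilon^2}{2}\left(\nabla_\perp^2+\sigma\partial_z^2\right)\Psi+\kappa(n-w)\Psi,
\qquad \sigma=\frac{\lambda^2b_\perp^2}{b_z^2},\quad \kappa=\frac{1}{2b_z}.
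\label{com}
\end{equation}

Equations (\ref{scale}) have the first integral $\dot b_\perp^2+\dot b_z^2/2\lambda^2+1/b_\perp^2b_z=1$. The velocities therefore increase to finite positive limits $v_\perp$ and $v_z$, and both scale factors lie between $c(1+t)$ and $C(1+t)$. The accelerations are then $O(t^{-4})$, so that $\dot b/b=1/t+O(t^{-2})$ for both. It follows that
\begin{equation}
\int_0^\infty\left|\frac{d\ln\sigma}{dt}\right|dt\le C,\qquad \tau_\infty-\tau\le\frac{C}{1+t},
\label{facts}
\end{equation}
where $\tau_\infty$ is the limit of $\tau$ for $t\to\infty$. In the comoving frame the whole expansion thus takes a finite time, during which the coupling $\kappa$ falls monotonically to zero.

\subsection{Energy}

The energy associated with Eq.~(\ref{com}) is
\begin{equation}
E=\frac{\epsilon^2}{2}\int\left(|\nabla_\perp\Psi|^2+\sigma|\partial_z\Psi|^2\right)+\kappa P,
\qquad P=\int\left[\tfrac12(n-n_0)^2+(n_0-w)n\right].
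\end{equation}
All the terms are non-negative. Only the explicit time dependence of $\sigma$ and $\kappa$ changes $E$, and since $\dot\kappa\le0$ we have $\dot E\le|\dot\sigma/\sigma|E$. Equation (\ref{facts}) then gives $E(t)\le CE(0)$. For $\lambda=1$ this is a form of the pseudoconformal law of Ginibre and Velo \cite{gv}.

At $t=0$, $E$ differs from the energy of the trapped cloud by a constant, so $E(0)$ is no larger than the value of $E$ for the trial function
\begin{equation}
A_0\min(\rho/\delta,1)\,\frac{n_0}{(n_0+\delta)^{1/2}}\,e^{i\ell\phi}.
\end{equation}
For $A_0=1$ its density differs from $n_0$ by at most $\delta$ when $\rho>\delta$, and by at most unity when $\rho<\delta$. Normalization therefore requires $A_0=1+O(\delta)$, and $P\le C\delta^2$. The function vanishes outside the unit sphere. Inside, its squared gradient is at most $C[(n_0+\delta)^{-1}+\ell^2(\rho^2+\delta^2)^{-1}]$, which integrates to at most $C\ell^2\Lambda$. Hence $E(0)\le C\Delta^2$, and for all $t\ge0$
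\begin{equation}
\epsilon^2\int|\nabla_\perp\Psi|^2\le C\Delta^2,\qquad P\le C\Delta^2(1+t).
\label{apriori}
\end{equation}

We shall also need two estimates for a cylinder of radius $L$ about the axis:
\begin{equation}
\int_{\rho<L}|n-n_0|\le C(LP^{1/2}+P),\qquad \int_{\rho<L}(n+n^2)\le C(L^2+P).
\label{cyl}
\end{equation}
The part $|z|\le2$ of the cylinder has volume $4\pi L^2$, and there these follow from the Schwarz inequality and from $n+n^2\le C[1+(n-n_0)^2]$. For $|z|>2$ one has $n_0=0$ and $n_0-w\ge3$, so that $n+n^2$ is at most twice the integrand of $P$.

\section{Size of the core}

An image taken along the axis gives the number of atoms within a distance $L$ of it, $N_L(t)=\int_{\rho<L}n$. For $L\le1$ the Thomas-Fermi value is
\begin{equation}
N_L^0=\frac{8\pi}{15}\left[1-(1-L^2)^{5/2}\right],\qquad \frac{8\pi}{15}L^2\le N^0_L\le\frac{4\pi}{3}L^2 .
\end{equation}
We define the core radius $\rho_c(t)$ as the infimum of the values of $L$ for which $N_L(t)\ge N_L^0/2$. Since it is measured in comoving units, $\rho_c$ is the ratio of the radius of the hole to the Thomas-Fermi radius $Rb_\perp$ of the expanding cloud. We shall compare it with the length
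\begin{equation}
D(t)=\Delta\,[1+\min(t,t_d)]^{1/2},\qquad t_d=\Delta^{-1/2}.
\end{equation}
For $t\ge t_d$ this length lies between $\Delta^{3/4}$ and $\sqrt2\Delta^{3/4}$. Below, $\chi$ is a fixed smooth non-increasing function equal to 1 on $[0,0.9]$ and to 0 on $[1,\infty)$, and ${\bf J}=\epsilon\,{\rm Im}(\Psi^*\nabla_\perp\Psi)$ is the transverse current.

\subsection{Upper bound}

Let $D(t)\le L\le1$, and consider the smoothed atom number $M=\int\chi^2(\rho/L)\,n$. We denote by $M_0$ the same integral with $n_0$ in place of $n$. Since the Thomas-Fermi column density decreases with $\rho$, we have $M_0\ge0.81N_L^0\geq cL^2$.

For $t\le t_d$, Eq.~(\ref{apriori}) gives $P\le CD(t)^2$. Equation (\ref{cyl}) then yields $|M-M_0|\le CLD(t)$, and therefore
\begin{equation}
|M^{1/2}-M_0^{1/2}|\le CD(t).
\label{fill}
\end{equation}

At later times the interaction is too weak to control the density, but little comoving time remains in which atoms can move. The continuity equation gives $dM/d\tau=\int{\bf J}\cdot\nabla_\perp\chi^2$. From the Schwarz inequality and Eq.~(\ref{apriori}),
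\begin{equation}
\left|\frac{dM}{d\tau}\right|\le\frac{C}{L}M^{1/2}\Delta .
\end{equation}
By Eq.~(\ref{facts}) the comoving time left after $t_d$ is at most $C\Delta^{1/2}$. The total change in $M^{1/2}$ after $t_d$ is thus at most $C\Delta^{3/2}/L\le CD(t_d)$, and Eq.~(\ref{fill}) holds for all $t$.

We now take $L$ to be a sufficiently large constant multiple of $D(t)$, which is allowed because $\delta$ is small. Then $M\ge\frac23M_0$, so that $N_L\ge M>N_L^0/2$. This proves that
\begin{equation}
\rho_c(t)\le CD(t)\qquad\mbox{for all }t\ge0 .
\label{upper}
\end{equation}

\subsection{Lower bound}

The bound on the energy does not show that the core grows, since a core of the initial size is compatible with it. We therefore use the balance of radial momentum, in the manner of Morawetz and of Lin and Strauss \cite{morawetz}. The idea is that a core much smaller than $D$ exerts a centrifugal force which neither the pressure nor the inertia of the surrounding gas can withstand for long.

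Let $X(\rho)$ be a smooth radial vector field of compact support in the plane, with divergence $q=X'+X/\rho$, and let $Q=\int XJ_\rho$. Equation (\ref{com}) implies
\begin{equation}
\frac{\partial J_i}{\partial\tau}=-\epsilon^2\partial_j\left[{\rm Re}(\partial_i\Psi^*\partial_j\Psi)-\tfrac14\partial_i\partial_jn\right]-\kappa n\,\partial_i(n-w)+\partial_z(\cdots),
\label{mom}
\end{equation}
where $i$ and $j$ label the transverse directions. The last term drops out on integration over $z$, and integration by parts gives
\begin{equation}
\frac{dQ}{d\tau}=\epsilon^2\int\left[X'|\partial_\rho\Psi|^2+\left(\frac{\ell^2X}{\rho^3}-\frac14\nabla_\perp^2q\right)n\right]+\kappa\int\left[\frac12qn^2-2\rho Xn\right].
\label{virial}
\end{equation}
For two lengths $L$ and $D$ with $2L\le D\le1$ we choose
\begin{equation}
X=\chi(\rho/D)\,\rho\,y^{1/2},\qquad y=(1+\rho^2/L^2)^{-1},
\end{equation}
so that $0\le X\le L$.

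In the region $\rho\le0.9D$ direct differentiation gives
\begin{equation}
X'=y^{3/2},\qquad q=y^{1/2}+y^{3/2},\qquad \nabla_\perp^2q=\frac{X}{\rho^3}(1-y)(1+6y-15y^2)\le\frac85\frac{X}{\rho^3}.
\end{equation}
The coefficient of $n$ in the first integral of Eq.~(\ref{virial}) is therefore at least $3\ell^2X/5\rho^3$, and the term $qn^2$ is non-negative. For $\rho\le L$ we have $y\ge1/2$, and $|\nabla_\perp\Psi|^2=|\partial_\rho\Psi|^2+\ell^2n/\rho^2$. The contribution of the region to the first term of Eq.~(\ref{virial}) is consequently at least $\delta^2W/3$, where
\begin{equation}
W(L,t)=\frac{1}{\ell^2}\int_{\rho<L}|\nabla_\perp\Psi|^2 .
\end{equation}

In the shell $0.9D\le\rho\le D$ we have $|X'|+|q|\le CL/D$ and $|\nabla_\perp^2q|\le CL/D^3$, while $n/D^2\le|\nabla_\perp\Psi|^2$. Moreover, $\rho X\le DL\le L/D$ everywhere. Bounding all the remaining terms by Eqs.~(\ref{apriori}) and (\ref{cyl}), we obtain
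\begin{equation}
\frac{dQ}{d\tau}\ge\frac{\delta^2}{3}W-C\frac LD\left[\Delta^2+\kappa(D^2+P)\right].
\label{ineq}
\end{equation}

Now consider an interval $T\le t\le2T$ with $1\le T\le t_d$, and put $D=D(T)$. Throughout this interval $P\le CD^2$ and $\kappa D^2\le C\Delta^2$, and the Schwarz inequality gives
\begin{equation}
|Q|\le L\left(\int_{\rho<D}n\right)^{1/2}\left(\epsilon^2\int|\nabla_\perp\Psi|^2\right)^{1/2}\le CLD\Delta .
\end{equation}
We integrate Eq.~(\ref{ineq}) over the interval, on which $d\tau/dt$ lies between $c/T^2$ and $C/T^2$. The result is
\begin{equation}
\frac{\delta^2}{T}\int_T^{2T}W\,dt\le C\left(\frac LD\Delta^2+LD\Delta T\right)=C\frac LD\Delta^2\left[1+\Delta T(1+T)\right].
\end{equation}
The last term in the bracket represents inertia. It is at most 2 for $T\le t_d$, and this is how the decoupling time enters the lower bound. Thus
\begin{equation}
\frac1T\int_T^{2T}W(L,t)\,dt\le C\Lambda\frac{L}{D(T)} .
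\label{average}
\end{equation}

If $\rho_c(t)<L$, there is an $L'<L$ with $N_{L'}\ge(4\pi/15)L'^2$. Since $W\ge\int_{\rho<L}n/\rho^2\ge N_{L'}/L'^2$, this forces $W\ge4\pi/15$. By Eq.~(\ref{average}), that can happen during at most a fraction $C\Lambda L/D(T)$ of the interval. We have proved that, for $0<\eta\le1/2$ and $1\le T\le t_d$,
\begin{equation}
\rho_c(t)\ge\frac{\eta}{\Lambda}D(T)\qquad\mbox{for all but a fraction }C\eta\mbox{ of the times in }[T,2T].
\label{lower}
\end{equation}

The trapped state is a stationary solution of Eq.~(\ref{com}) with $\sigma$ and $\kappa$ held at their initial values. It therefore satisfies Eq.~(\ref{ineq}) with zero on the left. Taking $D=\Delta$ gives $W\le C\Lambda L/\Delta$, and hence $\rho_c(0)\ge c\Delta/\Lambda$.

\subsection{Magnification}

Equations (\ref{upper}) and (\ref{lower}) show that, for most times up to $t_d$, the core radius equals $D(t)$ to within a factor of order $\Lambda$. Putting $T=t_d$ and $C\eta\le1/2$, we find
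\begin{equation}
c\,\delta^{3/4}\Lambda^{-5/8}\le\sup_{t\ge0}\rho_c(t)\le C\,\delta^{3/4}\Lambda^{3/8},
\label{sup}
\end{equation}
whereas initially $c\,\delta\Lambda^{-1/2}\le\rho_c(0)\le C\delta\Lambda^{1/2}$. In ordinary units, and up to powers of $\Lambda$,
\begin{equation}
\sup_t\rho_c\sim\ell^{3/4}\left(\frac{Na}{a_{\rm osc}}\right)^{-3/10},\quad
\frac{\sup_t\rho_c}{\rho_c(0)}\sim\ell^{-1/4}\left(\frac{Na}{a_{\rm osc}}\right)^{1/10},\quad
\omega t_d\sim\ell^{-1/2}\left(\frac{Na}{a_{\rm osc}}\right)^{1/5}.
\label{laws}
\end{equation}

The core is thus magnified by an arbitrarily large factor as $N$ increases, and yet its size relative to the cloud tends to zero, uniformly in time. This holds for every fixed $\lambda$, so the nearly $N$-independent ratio found for disc-shaped traps in Ref.~\cite{dm} cannot persist to large $N$. We also see that the largest hole scales as $\ell^{3/4}$, although the hole in the trap scales as $\ell$. A multiply quantized vortex decouples earlier and is magnified less.

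The lower bound (\ref{lower}) does not cover times much longer than $t_d$. The estimates (\ref{apriori}) do not exclude the possibility that short waves converge on the axis just as $\tau\to\tau_\infty$. For such times we have a proof of the upper bound only, and we turn to an asymptotic calculation.

\section{Structure of the core at long times}

In this section we hold $\ell$ and $\lambda$ fixed and use matched asymptotic expansions for $\epsilon\to0$. We identify the small parameters, but do not give rigorous bounds on the remainders.

\subsection{Equation for the core}

Let $s=\tau_\infty-\tau$. For $t\gg1$ we have $s\simeq1/v_\perp^2t$ and $b_z\simeq v_zt$, so that
\begin{equation}
\kappa=\alpha s\,[1+O(s)],\qquad \alpha=\frac{v_\perp^2}{2v_z}.
\end{equation}
In the comoving frame the coupling is thus ramped linearly to zero. At a height $|z|<1$, where the Thomas-Fermi density on the axis is $n_z=1-z^2$, we put
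\begin{equation}
\Psi=n_z^{1/2}\Phi,\qquad \rho=\xi_d(z)\,x,\qquad s=s_d(z)\,u,
\end{equation}
with
\begin{equation}
s_d(z)=\left(\frac{\epsilon}{\alpha n_z}\right)^{1/2},\qquad \xi_d(z)=\frac{\epsilon^{3/4}}{(\alpha n_z)^{1/4}} .
\label{xid}
\end{equation}
In these variables the axial kinetic energy and the term $\rho^2$ in $w$ are of relative order $\xi_d^2\sim\epsilon^{3/2}$, and the curvature of the ramp is of relative order $s_d\sim\epsilon^{1/2}$. To leading order Eq.~(\ref{com}) becomes
\begin{equation}
-i\frac{\partial\Phi}{\partial u}=-\frac12\nabla^2\Phi+u\,(|\Phi|^2-1)\Phi .
\label{inner}
\end{equation}
Here $\nabla$ acts in the plane, $\Phi\propto e^{i\ell\phi}$, and $|\Phi|\to1$ for $x\to\infty$. The variable $u$ decreases from large values to $u=0$, which corresponds to $t=\infty$.

The core responds in a time $1/u$, while the coupling changes in a time $u$, so the adiabatic parameter is $u^{-2}$. We match to the earlier stage of the expansion by requiring that, for $u\to\infty$, $\Phi$ approach the equilibrium vortex for coupling $u$, with no freely propagating sound.

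This problem contains no parameter except $\ell$. The final column density near the axis is $\int dz\,n_z|\Phi(\rho/\xi_d(z),0)|^2$, which depends only on $\rho/\xi_d(0)$. Images for different atom numbers, scattering lengths and trap shapes therefore collapse onto one curve for each $\ell$. In particular,
\begin{equation}
\rho_c(\infty)=c_\ell\left(\frac{2v_z}{v_\perp^2}\right)^{1/4}\left(\frac{\hbar\omega}{2\mu}\right)^{3/4},
\label{final}
\end{equation}
which is of a size between the two bounds in Eq.~(\ref{sup}). The pure number $c_\ell$ would have to be found by integrating Eq.~(\ref{inner}) numerically, and we have not done this.

For a spherical trap $v_\perp^2=v_z^2=2/3$, and $\xi_d(0)=6^{1/8}\epsilon^{3/4}=0.555\,(Na/a_{\rm osc})^{-3/10}$. For $\lambda\ll1$ one has $v_\perp\simeq1$ and $v_z\simeq\pi\lambda^2/2$ \cite{cd}, which gives $\xi_d(0)/\epsilon\simeq(\pi\lambda^2/\epsilon)^{1/4}$. A cigar-shaped cloud therefore magnifies its core substantially only if $\mu\gg\hbar\omega/\lambda^2$. This accounts for the nearly two-dimensional behavior of the prolate clouds in Ref.~\cite{dm}.

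\subsection{The halo}

Although Eq.~(\ref{inner}) is nonlinear, the final density far from the axis can be found analytically. Let $\nu=|\Phi|^2-1$. Combining the continuity equation with the momentum equation, as in Lighthill's theory of sound generation \cite{lighthill}, gives the exact relation
\begin{equation}
\frac{\partial^2\nu}{\partial u^2}-u\nabla^2\nu+\frac14\nabla^4\nu=\partial_i\partial_jT_{ij},\qquad
T_{ij}={\rm Re}(\partial_i\Phi^*\partial_j\Phi)+\frac u2\nu^2\delta_{ij}.
\end{equation}
For the Fourier transform $\nu_k=\int d^2x\,e^{-i{\bf k}\cdot{\bf x}}\nu$ this reads
\begin{equation}
\frac{d^2\nu_k}{du^2}+\left(uk^2+\frac{k^4}{4}\right)\nu_k=-k^2S_k(u),
\label{osc}
\end{equation}
where $S_k$ is the transform of $k_ik_jT_{ij}/k^2$. Without the source, this equation describes the freezing of phonons in an expanding condensate, which Uhlmann {\it et al.}\ \cite{uxs} solved in terms of Bessel functions in the hydrodynamic limit. Here the modes are driven by the vortex.

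A mode with $k\ll1$ freezes at $u\sim k^{-2/3}\gg1$. At that stage the term $k^4$ is of relative order $k^{8/3}$, and the core is still adiabatic, with $u^{-2}\sim k^{4/3}$. We may therefore drop $k^4$ and evaluate $S_k$ for the equilibrium vortex. The last interval, $u\lesssim1$, where this is inaccurate, contributes to $\nu_k$ only at order $k^2$, apart from logarithms.

To calculate $S_k$ we divide the plane at a radius $x_*$ with $u^{-1/2}\ll x_*\ll1/k$. For $x<x_*$ the exponential may be replaced by unity, and the angular average of $k_ik_jT_{ij}/k^2$ is $\frac12|\nabla\Phi|^2+\frac12u\nu^2$. This is the energy density of the vortex. Its integral is $\pi\ell^2\ln[C_\ell(2u)^{1/2}x_*]$, which defines the constant $C_\ell$, and $C_1=1.464$ \cite{energy}. For $x>x_*$ only the azimuthal stress $\ell^2/x^2$ matters, and it contributes
\begin{equation}
\pi\ell^2\int_{x_*}^\infty\frac{dx}{x}\,\frac{2J_1(kx)}{kx}\simeq\pi\ell^2\left(\ln\frac{2}{kx_*}+\frac12-\gamma\right),
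\end{equation}
where $J_1$ is a Bessel function and $\gamma$ is Euler's constant. The radius $x_*$ cancels in the sum:
\begin{equation}
S_k(u)=\pi\ell^2\ln\frac{B_\ell u^{1/2}}{k},\qquad B_\ell=2^{3/2}e^{1/2-\gamma}C_\ell .
\end{equation}

The solution of $g''+\zeta g=0$ with $g(0)=0$ and $g'(0)=1$ is
\begin{equation}
g(\zeta)=3^{1/3}\Gamma(\tfrac43)\,\zeta^{1/2}J_{1/3}(\tfrac23\zeta^{3/2}).
\end{equation}
We multiply Eq.~(\ref{osc}) by $g(k^{2/3}u)$ and integrate twice by parts. The matching condition gives $\nu_k\simeq-S_k/u$ for $u\to\infty$. Since $g'$ grows only as $\zeta^{1/4}$, the boundary terms at infinity vanish, and
\begin{equation}
\nu_k(0)=-k^{2/3}\int_0^\infty d\zeta\,g(\zeta)\,S_k(k^{-2/3}\zeta).
\end{equation}
The standard integral of a power times a Bessel function \cite{dlmf} gives, for $p$ near zero,
\begin{equation}
I(p)=\int_0^\infty d\zeta\,\zeta^pg(\zeta)=3^{(1+2p)/3}\,\Gamma(\tfrac43)\,\frac{\Gamma[(2+p)/3]}{\Gamma[(2-p)/3]} .
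\end{equation}
Thus $I(0)=3^{1/3}\Gamma(\frac43)$ and $I'(0)/I(0)=\frac23(\pi/2\sqrt3-\gamma-\frac12\ln3)$, and
\begin{equation}
\nu_k(0)=-\pi\ell^2I(0)\,k^{2/3}\left[\ln\frac{B_\ell}{k^{4/3}}+\frac{I'(0)}{2I(0)}\right].
\label{nuk}
\end{equation}

For $x>0$ the inverse transform of $k^\beta$ is $F(\beta)x^{-2-\beta}$, where
\begin{equation}
F(\beta)=\frac{2^\beta\,\Gamma(1+\beta/2)}{\pi\,\Gamma(-\beta/2)},
\end{equation}
and that of $k^\beta\ln k$ follows by differentiation with respect to $\beta$. At $\beta=2/3$, $F$ is negative and $F'/F=3-\gamma+\ln2-\frac32\ln3$. We arrive at the final density for $x\gg1$,
\begin{equation}
|\Phi(x,0)|^2-1\simeq A\,\frac{\ell^2}{x^{8/3}}\ln\frac{x}{x_\ell},\qquad
A=\frac49\,\frac{12^{1/3}\,\Gamma(\frac43)^2}{\Gamma(\frac23)}=0.599,
\label{halo}
\end{equation}
where
\begin{equation}
\ln x_\ell=\frac{21}{8}-\frac{\ln2}{8}-\frac{11\ln3}{8}-\frac{\pi}{8\sqrt3}-\frac34\ln C_\ell .
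\end{equation}
For a singly quantized vortex $x_1=1.67$. In the cloud, Eq.~(\ref{halo}) applies for $\xi_d\ll\rho\ll1$. Integration along the line of sight preserves the dependence $\rho^{-8/3}\ln\rho$, since $n_z\xi_d(z)^{8/3}$ is proportional to $n_z^{1/3}$, which is integrable.

This profile differs in kind from that of a vortex in equilibrium, for which $\nu\simeq-\ell^2/2ux^2$ and the number of missing atoms grows logarithmically with distance. After the expansion the tail is positive. Moreover, Eq.~(\ref{nuk}) vanishes for $k\to0$, so that
\begin{equation}
\int d^2x\left(|\Phi(x,0)|^2-1\right)=0 .
\end{equation}
Every atom missing from the core is found in the halo, and the final image is therefore not an enlarged equilibrium vortex of any size.

The sign and the power have a simple interpretation. At a distance $x$ the pressure ceases to balance the centrifugal acceleration $\ell^2/x^3$ during the last interval $u\sim x^{2/3}$, when sound can no longer cross that distance. The gas is displaced outwards by an amount of order $\ell^2x^{-5/3}$, and this compresses it by an amount of order $\ell^2x^{-8/3}$. The halo is the counterpart, for a gradual decline of the interaction, of the rings seen after a sudden one \cite{seo}.

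\section{Conclusions}

We have determined how much free expansion can enlarge a vortex core in a three-dimensional condensate. For every trap anisotropy, and uniformly in the circulation, we have proved that the largest ratio of core radius to cloud radius is $(\ell\hbar\omega/\mu)^{3/4}$ up to logarithmic factors. To the same accuracy it is reached at $\omega t\sim(\mu/\ell\hbar\omega)^{1/2}$, and waiting longer cannot increase it. The proof uses no assumption about the shape of the evolving wave function or about adiabatic motion.

For still longer times, our lower estimate of the core size and our results for the profile rest on matched asymptotic expansions, and a rigorous proof of convergence to Eq.~(\ref{inner}) remains open. They predict that all images for a given $\ell$ coincide when lengths are scaled by Eq.~(\ref{xid}), and that the core is surrounded by the halo (\ref{halo}), whose amplitude involves no adjustable constant. The most favorable conditions for testing these predictions are large clouds in traps that are not strongly elongated.

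\end{document}
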